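\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A Short Proof that the Automorphisms of a Banach Principal Bundle with $\{\mathbf 1\}$-structure Form a Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calV}{\mathcal V}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\flow}{Fl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
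\DeclareMathOperator{\Kill}{Kill}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a Banach principal bundle over a connected base, equipped with a $\{\1\}$-structure, that is, with a 1-form trivializing $TP$. M.~Klotz proved that its automorphisms form a Banach--Lie group acting smoothly on $P$ if all infinitesimal automorphisms are complete. We give a short proof that reads the charts of the group off a single orbit and uses no integration theorem for Lie algebras. The argument does not need the completeness hypothesis, and it shows that the orbits are closed. Accordingly, the affine automorphisms of every connected affine Banach manifold form a Banach--Lie group.

\noindent Keywords: Banach--Lie group, absolute parallelism, automorphism group, affine Banach manifold

\noindent MSC2020: 53C10, 22E65, 22F50, 53B05
\end{abstract}

\section{Introduction}
Many geometric structures on a manifold can be encoded by a $\{\1\}$-structure, or absolute parallelism, on a principal bundle over it. An affine connection, for instance, is encoded by the soldering and connection forms on the frame bundle. One theorem on $\{\1\}$-structures therefore shows that a whole range of symmetry groups are Lie groups.

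In finite dimensions this theorem is due to S.~Kobayashi: the automorphism group acts freely, and its orbits are closed submanifolds from which it inherits a Lie group structure (cf.\ \cite{Kob57}, \cite[Th.~I.3.2]{Kob72}).

M.~Klotz obtained a version for Banach manifolds under the hypothesis that all infinitesimal automorphisms are complete (cf.\ \cite[Th.~2.2]{Klo11}). It has been applied to Banach symmetric spaces (cf.\ \cite{Klo09}, \cite[Th.~13.4.15]{GN26}) and to isometry groups of Hilbert manifolds (cf.\ \cite{BM16}). His proof, the only one we know of in this setting, starts from the Lie algebra. He makes the infinitesimal automorphisms a Banach--Lie algebra by identifying them with the fixed vectors of a holonomy group. He then verifies the hypotheses of the integration theorem of A.~Abouqateb and K.-H.~Neeb \cite{AN08}, among them the discreteness of a group of periods. This yields a Lie group structure on a normal subgroup, which is extended to the full group. The orbit maps are treated with an embedding lemma for non-split immersions.

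We give a proof that needs none of these steps. Its analytic input consists of the inverse function theorem and the basic theory of ordinary differential equations. We work on one orbit $O$ and make three observations.
\begin{enumerate}
\item[(1)] The orbit $O$ is closed.
\item[(2)] The velocities of smooth curves in $O$, measured by the $\{\1\}$-structure, form a closed linear subspace $K$ of the model space.
\item[(3)] In a normal chart, $O$ contains the linear slice defined by $K$, and a smooth curve in $O$ cannot leave this slice.
\end{enumerate}
The slices then form an atlas of the group, and the assertions of the theorem can be read off. The Lie algebra is identified only at the end. It consists of the complete infinitesimal automorphisms, so the hypothesis of Klotz turns out to be unnecessary.

Steps (1) and (2) follow the direct approach to Kobayashi's theorem in finite dimensions (cf.\ \cite[Ch.~VII]{Ste64}, \cite{McK23}). The rescaling argument in (2) comes from the closed subgroup theorem of J.~von Neumann and \'E.~Cartan. That argument would go on to use a complement of $K$ and the compactness of its unit sphere to show that $O$ is a submanifold. For Banach manifolds this conclusion is false (Example~\ref{ex:lattice}), and step (3) replaces it. The differential equation used there is familiar, in the case of a Maurer--Cartan form, from the derivation of the Baker--Campbell--Hausdorff formula (cf.\ \cite[Ch.~1]{DK00}). The resulting smooth structure is analogous to the initial Lie group structure on a closed subgroup of a Banach--Lie group (cf.\ \cite{Nee06}). With \cite{Klo11} we share the elementary preparations of Section~\ref{sec:basic}, notably the set $S$ and the injectivity of the orbit maps. They are proved again here.

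Section~\ref{sec:main} contains the whole proof. In Section~\ref{sec:affine} we deduce the result on affine manifolds, now without geodesic completeness.

\tableofcontents

\section{The Automorphism Group of a $\{\1\}$-structure on a Banach Principal Bundle}\label{sec:main}
\subsection{Introduction}
Manifolds are smooth Hausdorff Banach manifolds, and curves are defined on open intervals. Throughout this section, $q\colon P\to M$ is a smooth principal bundle with \emph{connected} base $M$. Its structure group is a Banach--Lie group $G$, acting by the maps $\rho_g$. We write $F$ for the model space of $P$ and fix a \emph{$\{\1\}$-structure} $\kappa$, i.e., a smooth $F$-valued 1-form for which every $\kappa_p\colon T_pP\to F$ is an isomorphism of Banach spaces.

Let $A:=\Aut(P,\kappa)$ be the group of diffeomorphisms of $P$ that preserve $\kappa$ and commute with all $\rho_g$. Its action and its orbit maps are
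$$\sigma\colon A\times P\to P \quad\mbox{and}\quad \sigma_p\colon A\to P,\qquad \sigma(f,p)=\sigma_p(f)=f(p).$$
A smooth vector field $\xi\in\calV(P)$ is an \emph{infinitesimal automorphism} if $\calL_\xi\kappa=0$ and $(\rho_g)_*\xi=\xi$ for all $g\in G$. We write $\Kill(P,\kappa)$ for the set of these fields and $\Kill_c(P,\kappa)$ for the subset of complete ones. A complete field $\xi$ lies in $\Kill_c(P,\kappa)$ exactly when all its flow maps $\flow^\xi_t$ lie in $A$, because $\frac{d}{dt}(\flow^\xi_t)^*\kappa=(\flow^\xi_t)^*\calL_\xi\kappa$ and $(\rho_g)_*\xi$ has the flow $\rho_g\circ\flow^\xi_t\circ\rho_g^{-1}$.

\begin{theorem}\label{th:main}
In this situation, the following hold.
\begin{enumerate}
\item[\rm (1)] $\Kill_c(P,\kappa)$ is a Lie subalgebra of $\calV(P)$. It is a Banach--Lie algebra for the unique topology in which all evaluations $\ev_p\colon\Kill_c(P,\kappa)\to T_pP$ are closed embeddings.
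\item[\rm (2)] $\Aut(P,\kappa)$ has a Banach--Lie group structure with Lie algebra $\Kill_c(P,\kappa)$ and exponential map $\xi\mapsto\flow^{-\xi}_1$. The action $\sigma$ is smooth, and its derived action is the inclusion into $\calV(P)$:
$$-T\sigma(\id_P,p)(\xi,0)=\xi(p).$$
\item[\rm (3)] Every orbit map $\sigma_p$ is an injective local topological embedding with closed image.
\end{enumerate}
\end{theorem}

The theorem of Klotz is the case $\Kill_c(P,\kappa)=\Kill(P,\kappa)$, without the assertion that the orbits are closed.

\subsection{Basic Concepts}\label{sec:basic}
We use the inverse function theorem and the existence, uniqueness and smooth dependence on parameters of flows (cf.\ \cite[Ch.~I, IV]{Lan99}), together with two routine facts. First, a smooth map into a Banach space with values in a closed subspace is smooth as a map into that subspace. Second, for a smooth action $\sigma$ of a Banach--Lie group, the \emph{derived action} $\dot\sigma(X)(x):=-T_{\1}\sigma_x(X)$ is a homomorphism of Lie algebras, and $\dot\sigma(X)$ has the global flow $(t,x)\mapsto\sigma(\exp(-tX),x)$. Indeed, each orbit map relates the right invariant vector field with value $-X$ at $\1$ to $\dot\sigma(X)$.

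For $v\in F$, consider the vector field $\eta_v(x):=\kappa_x^{-1}(v)$ and put
$$x*v:=\flow^{\eta_v}_1(x).$$
This is a smooth function of $(x,v)$ on an open neighborhood of $P\times\{0\}$ in $P\times F$. Since $x*tv=\flow^{\eta_v}_t(x)$, we have
\begin{equation}\label{eq:flow}
(x*t_1v)*t_2v=x*(t_1+t_2)v \qquad (t_1,t_2\in\RR)
\end{equation}
whenever the left side is defined. For the same reason, the map
\begin{equation}\label{eq:chart}
\varphi_x\colon v\mapsto x*v \quad\mbox{satisfies}\quad \varphi_x(0)=x,\quad T_0\varphi_x=\kappa_x^{-1},
\end{equation}
so it is a local diffeomorphism at $0$.

Let $S$ be the set of finite compositions of the maps $x\mapsto x*v$ and $\rho_g$, where $v\in F$ and $g\in G$. Each $s\in S$ is smooth on its natural domain, which is open in $P$.

We call a map $h\colon N\to A$ on a manifold $N$ a \emph{smooth family} if the map $N\times P\to P$, $(z,x)\mapsto h(z)(x)$ is smooth.

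\begin{lemma}\label{lem:rigid}
Let $p\in P$.
\begin{enumerate}
\item[\rm (1)] Every point of $P$ has the form $s(p)$ with $s\in S$.
\item[\rm (2)] The domain of each $s\in S$ is $A$-invariant, and $f\circ s=s\circ f$ on it for all $f\in A$.
\item[\rm (3)] The map $\sigma_p$ is injective, and $h\colon N\to A$ is a smooth family if and only if $\sigma_p\circ h$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:flow}, ``$y=s(x)$ for some $s\in S$'' is an equivalence relation. Its classes are unions of fibers and are open by \eqref{eq:chart}. They project to a partition of the connected space $M$ into open sets, so there is only one class.

(2) An automorphism commutes with each $\rho_g$. It also preserves each $\eta_v$, hence permutes its maximal integral curves. This proves the claim for the generators of $S$, and it passes to compositions.

(3) Let $x=s(p)$. By (2), for $v$ near $0$ and all $f\in A$ we have
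$$f(x*v)=s(f(p))*v.$$
The case $v=0$ shows that $f(p)$ determines $f$. If $f=h(z)$ and $\sigma_p\circ h$ is smooth, then the right side is smooth in $(z,v)$. As $v$ is a local coordinate at $x$, the family $h$ is smooth. The converse is trivial.
\end{proof}

\subsection{The Orbits of the Automorphism Group}
We fix a point $p\in P$ and write $O:=\sigma_p(A)$ for its orbit. A \emph{smooth curve in $O$} means a smooth curve in $P$ with values in $O$.

\begin{lemma}\label{lem:closed}
The orbit $O$ is closed in $P$.
\end{lemma}
\begin{proof}
Suppose that $f_n\in A$ and $f_n(p)\to p'$. For large $n$ we can write $f_n(p)=p'*v_n$ with $v_n\to0$. Then $p'=f_n(p)*(-v_n)$, and therefore
$$f_n^{-1}(p')=p*(-v_n)\to p.$$
Let $s\in S$ be defined at $p$. Its domain is open, so it contains some $f_n^{-1}(p')$. Being $A$-invariant, it also contains $p'$. Hence $f_n(s(p))=s(f_n(p))\to s(p')$. By Lemma~\ref{lem:rigid}(1), the $f_n$ thus converge pointwise to a map $f\colon P\to P$ with
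\begin{equation}\label{eq:limit}
f(s(p))=s(p')\quad\mbox{for all $s\in S$ defined at $p$.}
\end{equation}
The same argument, applied to $f_n^{-1}(p')\to p$, gives a map that sends each $s(p')$ to $s(p)$. So $f$ is bijective.

Since $S$ is closed under composition, \eqref{eq:limit} implies $f\circ\rho_g=\rho_g\circ f$, and $f(x*v)=f(x)*v$ whenever $x*v$ is defined. Thus $f=\varphi_{f(x)}\circ\varphi_x^{-1}$ near any point $x$. By \eqref{eq:chart}, $f$ is a local diffeomorphism with $T_xf=\kappa_{f(x)}^{-1}\circ\kappa_x$. We conclude that $f\in A$ and $p'=f(p)\in O$.
\end{proof}

The model space of the group will be
$$K:=\{v\in F\colon p*tv\mbox{ is defined and lies in $O$ for all }t\in\RR\}.$$

\begin{lemma}\label{lem:K}
The set $K$ is a closed linear subspace of $F$, and every smooth curve $c$ in $O$ satisfies $\kappa(c'(t))\in K$ for all $t$.
\end{lemma}
\begin{proof}
Let $\Lambda:=\{v\in F\colon p*v\mbox{ is defined and lies in }O\}$. For $v\in\Lambda$, the identity $f(p)*v=f(p*v)$ shows that $x\mapsto x*v$ is defined on $O$ and maps $O$ into itself. So $\NN\Lambda\subseteq\Lambda$ by \eqref{eq:flow}. We claim that
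\begin{equation}\label{eq:K}
K=\{v\in F\colon \RR v\subseteq\overline\Lambda\}.
\end{equation}
The inclusion ``$\subseteq$'' is clear. Let $\RR v\subseteq\overline\Lambda$. For small $|t|$, the point $p*tv$ is defined and lies in $\overline O=O$, so $tv\in\Lambda$. Taking multiples gives $\RR v\subseteq\Lambda$, i.e., $v\in K$. This proves \eqref{eq:K}, and in particular $K$ is closed.

Now let $c$ be a smooth curve in $O$. After shifting the parameter and applying an automorphism, it suffices to treat $v:=\kappa(c'(0))$ when $c(0)=p$. Near $0$, write $c(t)=p*u(t)$ with $u$ smooth and $u(0)=0$. Then $u$ has values in $\Lambda$, and $u'(0)=v$ by \eqref{eq:chart}. Hence
$$tv=\lim_{n\to\infty}n\,u(t/n)\in\overline\Lambda\quad\mbox{for all }t\in\RR,$$
and $v\in K$ by \eqref{eq:K}.

Finally, $K$ contains $0$ and is stable under scalar multiplication. For $v,w\in K$, the curve $c(t):=(p*tv)*tw$ lies in $O$, so $v+w=\kappa(c'(0))\in K$.
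\end{proof}

The operators $a(v):=\kappa_{p*v}\circ T_v\varphi_p\in\calL(F)$ depend smoothly on $v$, and $a(0)=\id_F$. We choose an open ball $V\subseteq F$ with center $0$ such that $\varphi:=\varphi_p|_V$ is a diffeomorphism onto an open subset of $P$ and $\|\id_F-a(v)\|<1$ for all $v\in V$. By definition of $K$, the slice $\varphi(V\cap K)$ is contained in $O$.

\begin{lemma}\label{lem:slice}
Let $u\colon J\to V$ be a smooth curve with $\varphi(u(J))\subseteq O$. If $u$ meets $K$, then $u(J)\subseteq K$.
\end{lemma}
\begin{proof}
Let $v\in V\cap K$. Lemma~\ref{lem:K}, applied to the curves $t\mapsto\varphi(v+tk)$ with $k\in K$, gives $a(v)K\subseteq K$. As $K$ is closed, the inverse
$$a(v)^{-1}=\sum_{n\ge0}(\id_F-a(v))^n$$
also maps $K$ into $K$. Applied to $\varphi\circ u$, the same lemma gives $w(t):=a(u(t))u'(t)\in K$. So $u$ solves the differential equation
$$y'=a(y)^{-1}w(t)$$
on $V$, and this equation restricts to a smooth differential equation on the open subset $V\cap K$ of the Banach space $K$. By local existence in $K$ and uniqueness in $F$, the set $u^{-1}(K)$ is open in $J$. It is also closed and not empty, so it equals $J$.
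\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proposition}\label{prop:manifold}
There is a unique manifold structure on $A$ for which the smooth maps into $A$ are exactly the smooth families. In suitable charts around any point, each orbit map $\sigma_p$ is a restriction of the inclusion of a closed linear subspace into $F$.
\end{proposition}
\begin{proof}
The identity map between two such structures is smooth in both directions, which gives uniqueness. It therefore suffices to construct the structure from an arbitrary point $p$ and to prove the last assertion for that point.

For $v\in K$, let $e(v)\in A$ be the unique automorphism with $e(v)(p)=p*v$. For $f\in A$, define
$$\psi_f\colon V\cap K\to A,\quad v\mapsto f\circ e(v).$$
Then $\psi_f(0)=f$ and
\begin{equation}\label{eq:orbit}
\sigma_p\circ\psi_f=f\circ\varphi|_{V\cap K}.
\end{equation}
So $\psi_f$ is injective, and it is a smooth family by Lemma~\ref{lem:rigid}(3).

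Let $h\colon N\to A$ be any smooth family, and suppose that $h(z_0)\in\im\psi_f$. The map
$$u:=\varphi^{-1}\circ f^{-1}\circ\sigma_p\circ h$$
is defined and smooth on a coordinate ball $B$ with center $z_0$. It satisfies $u(z_0)\in K$ and $\varphi(u(B))\subseteq O$. Applying Lemma~\ref{lem:slice} along the diameters of $B$, we get $u(B)\subseteq V\cap K$. Then $h|_B=\psi_f\circ u$ by \eqref{eq:orbit} and the injectivity of $\sigma_p$. Thus
\begin{center}
$h^{-1}(\im\psi_f)$ is open in $N$, and $\psi_f^{-1}\circ h$ is smooth on it.
\end{center}
Taking for $h$ the maps $\psi_{f'}$ with $f'\in A$, we see that the $\psi_f^{-1}$ form a smooth atlas on the set $A$. For arbitrary $h$, the statement says that smooth families are smooth maps for this atlas.

By \eqref{eq:orbit}, in the charts $\psi_f^{-1}$ and $(f\circ\varphi)^{-1}$ the map $\sigma_p$ is the inclusion $V\cap K\hookrightarrow V$. In particular it is smooth. Hence smooth maps into $A$ are smooth families by Lemma~\ref{lem:rigid}(3), and $A$ is Hausdorff because $\sigma_p$ is injective.
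\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We equip $A$ with the structure of Proposition~\ref{prop:manifold}. Assertion (3) follows from that proposition, Lemma~\ref{lem:rigid}(3) and Lemma~\ref{lem:closed}.

The identity of $A$ is a smooth family, which means that $\sigma$ is smooth. Then $(f_1,f_2,x)\mapsto f_1(f_2(x))$ is smooth, so the multiplication $A\times A\to A$ is a smooth family, hence a smooth map. For $v\in K$, the automorphism $e(v)\circ e(-v)$ sends $p$ to $(p*v)*(-v)=p$, so it is the identity. Therefore $\psi_f(v)^{-1}=\psi_{\id_P}(-v)\circ f^{-1}$, and inversion is smooth. Thus $A$ is a Banach--Lie group.

It remains to identify its Lie algebra by means of the homomorphism $\dot\sigma\colon T_{\id_P}A\to\calV(P)$. The field $\dot\sigma(X)$ is complete, with flow maps
\begin{equation}\label{eq:exp}
\flow^{\dot\sigma(X)}_t=\exp(-tX)\in A,
\end{equation}
so it lies in $\Kill_c(P,\kappa)$. Conversely, for $\xi\in\Kill_c(P,\kappa)$, the map $t\mapsto\flow^{-\xi}_t$ is a smooth family, hence a smooth curve in $A$. Its velocity $X$ at $0$ satisfies $\dot\sigma(X)=\xi$. Finally, $\ev_p\circ\dot\sigma=-T_{\id_P}\sigma_p$ is a closed embedding for every $p$ by Proposition~\ref{prop:manifold}, and in particular $\dot\sigma$ is injective.

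So $\dot\sigma$ is an isomorphism of the Banach--Lie algebra of $A$ onto $\Kill_c(P,\kappa)$, and (1) follows. Under this identification the derived action is the inclusion, and \eqref{eq:exp} gives $\exp(\xi)=\flow^{-\xi}_1$. This proves (2).
\end{proof}

The word ``local'' in (3) cannot be omitted.

\begin{example}\label{ex:lattice}
Let $G$ be trivial, $P=M=\ell^2$ and
$$\kappa_x:=\lambda(x)\id_{\ell^2},\qquad \lambda(x):=2+\sum_{n\ge1}2^{-n}\cos(2\pi nx_n).$$
The function $\lambda$ is smooth and positive. It attains its maximum exactly on the group $\Gamma:=\{x\in\ell^2\colon nx_n\in\ZZ\mbox{ for all }n\}$, and the translations by $\Gamma$ are automorphisms. Conversely, an automorphism $f$ satisfies $df=\mu\id_{\ell^2}$ with $\mu=\lambda/(\lambda\circ f)$. The symmetry of $d^2f$ forces $\mu$ to be constant, and comparing maxima gives $\mu=1$ and $f(0)\in\Gamma$. So $A$ consists of the translations by $\Gamma$. Smooth curves in $\Gamma$ are constant, hence the Lie group $A$ is discrete. But the orbit $\Gamma$ is not discrete, since the $n$-th unit vector divided by $n$ lies in $\Gamma$ and tends to $0$. In particular, this orbit is not a submanifold.
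\end{example}

\section{The Group of Affine Automorphisms of a Banach Manifold}\label{sec:affine}
We apply Theorem~\ref{th:main} to frame bundles, by the usual translation of affine geometry into a $\{\1\}$-structure (cf.\ \cite[Ch.~VI]{KN63}, \cite[Sec.~3]{Klo11}).

\subsection{The $\{\1\}$-structure on the Frame Bundle}
Let $(M,\nabla)$ be an affine manifold modelled on $E$. In a chart, the connection is given by a smooth map $x\mapsto B_x$ into the space of continuous bilinear maps $E\times E\to E$. A field $\gamma$ along a curve $\alpha$ is parallel if $\gamma'=B_\alpha(\gamma,\alpha')$. A diffeomorphism $f$ is \emph{affine} if, in charts, the expression
$$D_x(u,v):=d^2f(x)(u,v)+df(x)B_x(u,v)-B_{f(x)}(df(x)u,df(x)v)$$
vanishes identically.

The frames $p\colon E\to T_xM$ form a $\GL(E)$-principal bundle $\Fr(M)$, with local coordinates $(x,g)\in E\times\GL(E)$. The soldering form and the connection form,
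$$\theta_{(x,g)}(v,w)=g^{-1}v,\qquad \omega_{(x,g)}(v,w)=g^{-1}\big(w-B_x(g\,\cdot\,,v)\big),$$
combine to a $\{\1\}$-structure $\kappa=(\theta,\omega)$.

A bundle automorphism has the local form $(x,g)\mapsto(f(x),b(x)g)$. It preserves $\theta$ exactly when $b=df$, i.e., when it is the lift $\Fr(f)\colon p\mapsto Tf\circ p$ of a diffeomorphism $f$ of $M$. Moreover,
$$(\Fr(f)^*\omega-\omega)_{(x,g)}(v,w)=(df(x)g)^{-1}D_x(g\,\cdot\,,v).$$
So $f\mapsto\Fr(f)$ is an isomorphism of the group $\Aut(M,\nabla)$ of affine diffeomorphisms onto $\Aut(\Fr(M),\kappa)$.

\subsection{The Lie Group Structure}
Let $\Kill(M,\nabla)$ be the set of vector fields whose local flow maps are affine, and let $\Kill_c(M,\nabla)$ be the subset of complete ones.

\begin{theorem}\label{th:affine}
For every connected affine Banach manifold, $\Aut(M,\nabla)$ is a Banach--Lie group acting smoothly on $M$. The derived action identifies its Lie algebra with $\Kill_c(M,\nabla)$, and its exponential map with $\xi\mapsto\flow^{-\xi}_1$. For every frame $p$, the map $f\mapsto\Fr(f)(p)$ is an injective local topological embedding into $\Fr(M)$ with closed image.
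\end{theorem}
\begin{proof}
Theorem~\ref{th:main} provides the Lie group structure, a smooth action on $\Fr(M)$ and the last assertion. The action on $M$ is smooth because $\Fr(M)\to M$ has smooth local sections. Its derived action sends $X$ to the field with the flow maps $\exp(-tX)$, so it is injective with values in $\Kill_c(M,\nabla)$, and the formula for $\exp$ holds. For $\xi\in\Kill_c(M,\nabla)$, the family $t\mapsto\Fr(\flow^{-\xi}_t)$ is smooth. By Proposition~\ref{prop:manifold} it is a smooth curve in the group, and the derived action sends its initial velocity to $\xi$.
\end{proof}

\begin{remark}
If $M$ is geodesically complete, then $\Kill_c(M,\nabla)=\Kill(M,\nabla)$, so that Theorem~\ref{th:affine} contains \cite[Th.~3.15]{Klo11}. We recall the classical reason (cf.\ \cite[VI.2]{KN63}). The integral curves of the fields $\eta_{(v,0)}$, $v\in E$, are the parallel frames along geodesics, so these fields are complete. Their flows and the maps $\rho_g$ generate a group that is transitive on $\Fr(M)$, because any two points of $M$ are joined by a broken geodesic. For $\xi\in\Kill(M,\nabla)$, the local flow $\Fr(\flow^\xi_t)$ preserves $\kappa$ and commutes with all $\rho_g$, so its generator $\overline\xi$ is invariant under this group. Hence all maximal integral curves of $\overline\xi$ have the same domain, which must then be $\RR$. Projecting them to $M$ shows that $\xi$ is complete.
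\end{remark}

\end{document}
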